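\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\title{Sum-distinguishing number of hypergraphs of given degree or rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a hypergraph $H$, let $s(H)$ be the least $N$ such that the vertices can be labeled from $\{1,\ldots,N\}$ with all hyperedge sums distinct. We determine the order of magnitude of the largest $s(H)$ over hypergraphs with $m$ hyperedges and maximum degree $\Delta\le m^{1-\epsilon}$. It is
$$
\Theta\left(m+\frac{m\Delta}{\log m}\right),
$$
and it is $(1+o(1))m$ when $\Delta=o(\log m)$. The main tool is an analogue, for systems of linear forms, of Johansson's theorem on coloring triangle-free graphs. We also obtain the following.
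\begin{itemize}
\item For fixed $r\ge2$, the maximum of $s(H)$ over $r$-uniform hypergraphs with $n$ vertices and $m$ hyperedges is $\Theta(\min\{n^r,(m^2/\log m)^{r/(r+1)}\})$.
\item We close the logarithmic gap left by Bollob\'as and Pikhurko in 2005, both for sum labelings and for difference labelings of graphs.
\item The largest irregularity strength of an $n$-vertex hypergraph of rank $r\le n^{1-\epsilon}$ is $\Theta(n+nr/\log n)$, and it is $(1+o(1))n$ when $r=o(\log n)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph, whose hyperedges are distinct and nonempty. Given $f:V\to\mathbb{N}$, write $s(e)=\sum_{v\in e}f(v)$. The labeling $f$ is {\em distinguishing} if the numbers $s(e)$, $e\in E$, are distinct. The {\em sum-distinguishing number} $s(H)$ is the least possible largest label of such a labeling.

Axenovich, Caro and Yuster \cite{ACY} studied the maximum $s(n,m)$ of $s(H)$ over hypergraphs with $n$ vertices and $m$ hyperedges. They proved that $m^{2-o(1)}\le s(n,m)\le o(m^2)$ for $n\le m\le n^{O(1)}$. Their lower bound comes from random uniform hypergraphs, following Bollob\'as and Pikhurko \cite{BP}. We show that random hypergraphs are extremal up to a constant factor if the uniformity is fixed, and also if the maximum degree is prescribed between $\log m$ and $m^{1-\epsilon}$.

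Let $s_{\deg}(m,\Delta)$ be the maximum of $s(H)$ over hypergraphs with $m$ hyperedges and maximum degree at most $\Delta$. A vertex lies in the symmetric difference of fewer than $m\Delta$ pairs of hyperedges, so greedy labeling gives $s_{\deg}(m,\Delta)\le m\Delta$. A hypergraph consisting of singletons gives $s_{\deg}(m,\Delta)\ge m$. Our main result finds the correct order.

\begin{theorem}\label{t:degree}
For every $\epsilon>0$ there are $c,C>0$ such that, if $m\ge2$ and $1\le\Delta\le m^{1-\epsilon}$, then
$$
\max\left\{m,\;c\,\frac{m\Delta}{\log m}\right\}\le s_{\deg}(m,\Delta)\le m+C\,\frac{m\Delta}{\log m}\;.
$$
\end{theorem}

Thus the degree has no asymptotic effect until it reaches order $\log m$. There is no restriction on the sizes of the hyperedges or on their intersections.

Next let $s_r(n,m)$ be the maximum of $s(H)$ over $r$-uniform hypergraphs with $n$ vertices and $m$ hyperedges. It is shown in \cite{ACY} that $O(n^{(r+1)/2}\sqrt{\log n})$ hyperedges can force labels of order $n^r$. The following theorem implies that this many hyperedges are necessary. The {\em rank} of a hypergraph is the largest size of a hyperedge.

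\begin{theorem}\label{t:uniform}
Fix $r\ge2$. For $2\le m\le\binom nr$,
$$
s_r(n,m)=\Theta\left(\min\left\{n^r,\ \left(\frac{m^2}{\log m}\right)^{r/(r+1)}\right\}\right).
$$
The upper bound holds for all hypergraphs of rank at most $r$ with $n$ vertices and $m\ge2$ hyperedges.
\end{theorem}

Our first application concerns graphs. Let $\mathcal{S}(n,m)$ be the least $N$ such that every graph with $n$ vertices and $m$ edges has an injective labeling $f$ from $\{1,\ldots,N\}$ with distinct sums $f(u)+f(v)$ over its edges $uv$. Define $\mathcal{D}(n,m)$ likewise with the differences $|f(u)-f(v)|$. Bollob\'as and Pikhurko \cite{BP} introduced these functions and determined them up to a logarithmic factor. We remove that factor.

\begin{theorem}\label{t:graphs}
For $2\le m\le\binom n2$, both $\mathcal{S}(n,m)$ and $\mathcal{D}(n,m)$ are
$$
\Theta\left(n+\min\left\{n^2,\ \frac{m^{4/3}}{(\log m)^{2/3}}\right\}\right).
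$$
\end{theorem}

The {\em irregularity strength} of a hypergraph is the least $N$ such that its hyperedges can be labeled from $\{1,\ldots,N\}$ with distinct sums at the vertices. It is the sum-distinguishing number of the dual hypergraph. Let $irr(n,r)$ be its largest finite value over $n$-vertex hypergraphs of rank at most $r$. For graphs with $n\ge4$ vertices, Nierhoff \cite{N} proved the sharp bound $n-1$. Gy\'arf\'as et al.\ \cite{G} gave a linear bound for fixed rank and asked whether the value $2n$ can be reached by any hypergraph. It was shown in \cite{ACY} that it can. Theorem \ref{t:degree} determines the rank needed for this.

\begin{corollary}\label{c:irr}
Fix $\epsilon>0$. For $r\le n^{1-\epsilon}$ we have $irr(n,r)=\Theta(n+nr/\log n)$. For $r=o(\log n)$ we have $irr(n,r)=(1+o(1))n$. The least $r$ with $irr(n,r)\ge2n$ is $\Theta(\log n)$.
\end{corollary}

For a graph $G$, let $s^*(G)$ be the sum-distinguishing number of the hypergraph of its closed neighborhoods. The bound $s^*(G)\le n(\Delta+1)$ is proved in \cite{ACY}, where improving it for small $\Delta$ is posed as a problem.

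\begin{corollary}\label{c:closed}
Fix $\epsilon>0$. If $G$ has $n$ vertices and maximum degree $\Delta\le n^{1-\epsilon}$, then $s^*(G)\le n+O(n\Delta/\log n)$.
\end{corollary}

Logarithmic improvements over greedy constructions go back to the work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} on Sidon sequences. For large degrees we adapt a proof of the theorem of Johansson \cite{J} and Molloy \cite{Mo} on triangle-free graphs. That proof is due to Pirot and Hurley \cite{PH}, see also Martinsson \cite{Ma}, and uses Rosenfeld's counting method \cite{R}. It resamples the neighbors of a vertex independently. This cannot be done directly here, since the labels of almost any two vertices constrain each other. The new step is to condition on the residues of all labels modulo a large prime, after which almost all of these interactions disappear. For small degrees we use a random greedy process with martingale weights, in the spirit of \cite{J}. A related process was used for almost graceful labelings in \cite{AAGH}.

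Section 2 contains the lemmas, of which Lemma \ref{l:count} is the central one. Theorem \ref{t:degree} is proved in Section 3 and the other results in Section 4. Section 5 lists some open problems.

\section{Lemmas}

We write $[N]=\{1,\ldots,N\}$, and $\one_e$ for the characteristic vector of $e$. Logarithms are natural. The concentration inequalities that we use can be found in \cite{AS}. Our first lemma is the first moment argument of \cite{BP,ACY}, stated for all densities.

\begin{lemma}\label{l:random}
Let $r\ge2$, $1\le m\le\binom nr$, and let $N$ be an integer with
$$
\frac mr\le N\le\min\left\{\frac1{2r}\binom nr,\ \frac{m^2}{128r^2n\log n}\right\}.
$$
Then there is an $r$-uniform hypergraph $H$ with $n$ vertices, at most $m$ hyperedges, maximum degree at most $rm/n$, and $s(H)>N$.
\end{lemma}

\begin{proof}
Include each $r$-set independently with probability $p=m/(2\binom nr)$. A fixed labeling from $[N]$ divides the $r$-sets by their sums into $rN$ classes, some possibly empty. For a class of size $h$ put $z=p\max\{h-1,0\}$. The class contains at most one hyperedge with probability at most $(1+z)e^{-z}=e^{-\phi(z)}$, where $\phi(z)=z-\log(1+z)$.

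The values $z$ sum to at least $m/4$. The function $\phi$ is convex and increasing, and $\phi(z)\ge z^2/4$ on $[0,1]$. Hence the labeling is distinguishing with probability at most $\exp(-m^2/(64rN))\le n^{-2rn}$. There are at most $n^{rn}$ labelings. The number of hyperedges exceeds $m$ with probability at most $1/2$. The hypothesis gives $m/n\ge128r\log n$, so by Chernoff's inequality some degree exceeds $rm/n$ with probability at most $n^{-10}$.
\end{proof}

A {\em form} on a finite set $V$ is an expression $c(x)=b+\sum_{v\in V}c_vx_v$ with integer coefficients, where not all $c_v$ are zero. If $c_v\ne0$, we say that $c$ {\em contains} $v$, or is a form {\em at} $v$. Consider a finite family of forms, with repetitions allowed. For each $v$, suppose that some of the forms at $v$ have been assigned a {\em partner}, which is a vertex other than $v$ contained in the form. The assignment may depend on $v$.

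Let $c,c'$ be two members of the family at $v$, with partners $u,u'$. We define two kinds of {\em cycles at $v$}.
\begin{itemize}
\item The pair $(c,c')$ is a cycle if $c$ contains $u'$.
\item If $c$ does not contain $u'$ and $c'$ does not contain $u$, then $(c,c',c'')$ is a cycle for every member $c''$ that contains $u$ and $u'$ but not $v$.
\end{itemize}
For a prime $q$, let $B_q(v)$ be the expected number of cycles at $v$ all of whose forms vanish at a uniformly random point of $\Z_q^V$.

\begin{lemma}\label{l:count}
Let $t$ be a sufficiently large integer, let $q$ be a prime, and let $N=qt$. Suppose that all nonzero coefficients $c_v$ are coprime to $N$ and that, for every $v$,
\begin{enumerate}
\item there are at most $\frac1{30}N\log t$ forms at $v$;
\item at most $q$ of them have no partner;
\item $B_q(v)\le1$.
\end{enumerate}
Then the set $\Omega$ of points of $\Z_N^V$ at which no form vanishes is nonempty. Moreover, a uniformly random point of $\Omega$ satisfies any given linear system of rank $j$ over $\Z_q$ with probability at most $(t^{0.1}/q)^j$.
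\end{lemma}

\begin{proof}
For $U\subseteq V$, let $\Omega(U)$ be the set of $x\in\Z_N^U$ at which no form supported in $U$ vanishes. Thus $|\Omega(\emptyset)|=1$. We prove by induction on $|U|$ that
\begin{equation}\label{e:growth}
|\Omega(U)|\ge qt^{0.9}\,|\Omega(U-v)|\qquad\mbox{for all }v\in U.
\end{equation}

Suppose first that \eqref{e:growth} holds for all subsets of some set $U'$, and consider a system of rank $j$ over $\Z_q$ in the variables of $U'$. There is a set $J$ of $j$ variables whose residues modulo $q$, in any solution, are determined by the other variables. So at most $t^j|\Omega(U'\setminus J)|$ points of $\Omega(U')$ are solutions. Therefore
\begin{equation}\label{e:spread}
\Pr_{x\in\Omega(U')}[x\mbox{ satisfies the system}]\le(t^{0.1}/q)^j.
\end{equation}
In particular, the lemma follows from \eqref{e:growth}.

For the induction step put $U'=U-v$ and consider only forms supported in $U$. Choose $x\in\Omega(U')$ and $y\in\Z_q$ uniformly and independently. The residue $y$ has $t$ {\em lifts} to $\Z_N$. We must show that, on average, at least $t^{0.9}$ of them can serve as $x_v$.

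Call a form {\em active} if it vanishes modulo $q$ at $(x,y)$, and a cycle active if all its forms are. An active form at $v$ excludes exactly one lift, and an inactive one excludes none. Given $x$, each form at $v$ is active with probability $1/q$. Call $u\in U'$ {\em stuck} if $x_u$ cannot be changed within its residue class modulo $q$ without leaving $\Omega(U')$. We first bound three types of active forms at $v$.
\begin{enumerate}
\item[(a)] The expected number with no partner is at most $1$.
\item[(b)] The expected number in active cycles at $v$ is at most $2t^{0.2}$. Indeed, the first equation of a cycle determines $y$, and eliminating $y$ leaves at most two equations in $x$. By \eqref{e:spread}, the cycle is active with at most $t^{0.2}$ times the probability that it has at a uniform point.
\item[(c)] The expected number with a stuck partner is at most $t^{0.1}\log t$. Indeed, each point of $\Omega(U'-u)$ has at most $q$ extensions in which $u$ is stuck. So $u$ is stuck with probability at most $t^{-0.9}$, by \eqref{e:growth}.
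\end{enumerate}

Let $\mathcal G$ be the set of active forms at $v$ that are not of type (a) or (b), and let $P$ be the set of their partners. Both sets are determined by $y$ and by $x$ modulo $q$. By the definition of a cycle, no member of $\mathcal G$ contains the partner of another, and no active form supported in $U'$ contains two vertices of $P$.

Condition on $y$, on $x$ modulo $q$, and on all $x_w$ with $w\notin P$. Inactive forms cannot vanish modulo $N$. It follows that the variables $x_u$, $u\in P$, are now independent, and each is uniform on a set of size at least two unless $u$ is stuck. Let $\mathcal G'$ consist of the members of $\mathcal G$ whose partners are not stuck. The lifts that they exclude are independent. The probability $p_c(z)$ that $c\in\mathcal G'$ excludes $z$ satisfies $p_c(z)\le1/2$ and $\sum_zp_c(z)=1$. Since $1-p\ge4^{-p}$ on $[0,1/2]$, the conditional expected number of lifts not excluded by $\mathcal G'$ is
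$$
\sum_z\prod_{c\in\mathcal G'}(1-p_c(z))\ge\sum_z4^{-\sum_cp_c(z)}\ge t\cdot4^{-|\mathcal G'|/t}.
$$
The expectation of $|\mathcal G'|$ is at most $\frac1{30}t\log t$, so by convexity the right-hand side has expectation at least $t^{0.95}$. Subtracting the forms of types (a), (b) and (c) leaves at least
$t^{0.95}-1-2t^{0.2}-t^{0.1}\log t\ge t^{0.9}$ lifts on average.
\end{proof}

Two observations will be used to estimate $B_q(v)$. First, suppose that each vertex is in at most $D$ forms, each form contains at most $R$ vertices, and each vertex is the partner of at most $F$ forms at $v$. Choosing $c$, then $c''$ if present, and then $c'$, we see that
\begin{equation}\label{e:cycles}
\mbox{there are at most $D^{j-1}RF$ cycles at $v$ with $j$ forms.}
\end{equation}

Second, call a cycle {\em degenerate} if the linear parts of its forms are dependent modulo $q$. In our applications $q>7$, all $c_w$ lie in $\{0,\pm1,\pm2\}$, and those of forms with partners lie in $\{0,\pm1\}$. Choose signs so that $c_v=c'_v=1$. A pair is then degenerate exactly when its linear parts are equal. Comparing coefficients at $v$ and $u$ shows that a triple is degenerate exactly when $c''$ and $\lambda(c-c')$ have the same linear part over $\Z$, where $\lambda=c''_u/c_u$. A nondegenerate cycle with $j$ forms contributes $q^{-j}$ to $B_q(v)$. A degenerate one contributes $q^{1-j}$ if its constant terms satisfy the same relation modulo $q$, and $0$ otherwise.

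The next lemma handles forms that contain many vertices. It combines Bang's argument \cite{Ba} with random rounding, as was done by Yehuda and Yehudayoff \cite{YY}.

\begin{lemma}\label{l:plank}
Let $a_1,\ldots,a_M\in\{0,\pm1\}^V$ and $b_1,\ldots,b_M\in\mathbb R$. Suppose that each vertex is in the support of at most $L$ of the $a_i$, and that each $a_i$ has more than $2L^2\log M$ nonzero entries. Then there is $z\in\{\pm1\}^V$ with $a_i\cdot z+b_i\ne0$ for all $i$.
\end{lemma}

\begin{proof}
Choose signs $\delta_i$ maximizing $\frac1{2L}\|\sum_i\delta_ia_i\|_2^2+\sum_i\delta_ib_i$, and put $y=\frac1L\sum_i\delta_ia_i\in[-1,1]^V$. Changing one sign does not increase this expression, so $\delta_i(a_i\cdot y+b_i)\ge\|a_i\|_2^2/L$. Choose independent $z_v\in\{\pm1\}$ with means $y_v$. By Hoeffding's inequality, $a_i\cdot z+b_i=0$ has probability at most $\exp(-\|a_i\|_2^2/(2L^2))<1/M$.
\end{proof}

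The last two lemmas are needed only in Section 4. The first is a randomized version of the classical construction of Sidon sets from power sums, see \cite{ET}.

\begin{lemma}\label{l:sidon}
Fix $r\ge2$, and let $V_0$ be a set of size at most $k$, where $k\ge1$. There is a random labeling $\alpha$ of $V_0$ by positive integers of size $O(k^r)$ such that
\begin{enumerate}
\item distinct multisets of at most $r$ vertices always have distinct sums;
\item $\Pr[\rho\cdot\alpha=0]=O(k^{-r})$ for every nonzero $\rho\in\Z^{V_0}$ with $\|\rho\|_1\le10r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $p$ with $k+20r\le p=O(k)$, and a uniformly random injection $w\mapsto z_w$ from $V_0$ to $\Z_p\setminus\{0\}$. Put $\alpha(w)=\sum_{j=1}^r(z_w^j\bmod p)(10rp)^{j-1}$. If $\|\rho\|_1\le10r$ and $\rho\cdot\alpha=0$, then comparing digits gives
\begin{equation}\label{e:power}
\sum_w\rho_wz_w^j=0\quad\mbox{in }\Z_p,\qquad j=1,\ldots,r.
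\end{equation}
By Newton's identities, a multiset of at most $r$ nonzero residues is determined by its first $r$ power sums. This proves the first statement.

If $\rho\ne0$ has at most $r$ nonzero entries, then \eqref{e:power} is impossible by the Vandermonde determinant. Otherwise fix $z_w$ for all but $r$ vertices of the support. At any solution with distinct coordinates, the Jacobian of \eqref{e:power} in the remaining variables is a nonzero multiple of a Vandermonde determinant. By B\'ezout's theorem the number of nonsingular solutions is at most the product $r!$ of the degrees. There are at least $(p/2)^r$ equally likely choices for these variables.
\end{proof}

\begin{lemma}\label{l:triangles}
Fix $b$. If $A_1,A_2,A_3$ are finite sets of integer vectors of $\ell_1$-norm at most $b$, then $a_1+a_2+a_3=0$ has $O(\sqrt{|A_1||A_2||A_3|})$ solutions with $a_i\in A_i$.
\end{lemma}

\begin{proof}
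A given support carries $O(1)$ vectors, so we count triples of supports. No coordinate lies in exactly one support of a solution. So the supports are $T\cup X\cup Y$, $T\cup Y\cup Z$ and $T\cup Z\cup X$ for disjoint sets $T,X,Y,Z$. For fixed $T$, let $e_i(T)$ be the number of ways to write the support of a member of $A_i$ as a disjoint union of $T$ and an ordered pair of further sets. Then $(X,Y,Z)$ is a triangle in a tripartite graph whose three edge sets have sizes $e_i(T)$. By the Cauchy--Schwarz inequality there are at most $\sqrt{e_1(T)e_2(T)e_3(T)}$ triangles. Since $\sum_Te_i(T)\le3^b|A_i|$, summing over $T$ with the same inequality gives the result.
\end{proof}

\section{Proof of the main result}

By adjusting $c$ and $C$, we may assume that $\epsilon\le1/100$ and that $m$ is large in terms of $\epsilon$.

\subsection{Proof of the lower bound of Theorem \ref{t:degree}}

Put $N=\lfloor cm\Delta/\log m\rfloor$, where $c<1$ is small. If $N<m$, take $m$ singletons. Otherwise $\Delta\ge\log m$. Let $r=\lceil3/\epsilon\rceil$ and $n=\lceil rm/\Delta\rceil$. Then $n\le m/2$ and $\binom nr\ge(m/\Delta)^r\ge m^3$. Lemma \ref{l:random}, applied with $\lfloor m/2\rfloor$ in place of $m$, gives a hypergraph $H$ with maximum degree at most $\Delta/2$ and $s(H)>N$. Add all $n$ singletons as hyperedges. Then add singletons on new vertices until there are $m$ hyperedges. The maximum degree is at most $\Delta$, and $s(H)$ has not decreased. \qed

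\subsection{Proof of the upper bound of Theorem \ref{t:degree} for $\Delta\le m^{1/100}$}

Put
$$
W=m^{1/100},\qquad K=W^{1/\Delta},\qquad\theta=m^{-1/4},\qquad N=\left\lceil m\,\frac{K+1}{K-1}\right\rceil.
$$
Since $K-1\ge\log K$, we have $m\le N\le m+1+200m\Delta/\log m$. We find a labeling by $\Z_N$ whose sums are distinct modulo $N$. Taking representatives in $[N]$ then proves the bound.

The vertices $1,2,\ldots,n$ are labeled in order. Each residue carries a weight, which drops to zero when the residue is used as a sum and otherwise grows so that its expectation is preserved. This keeps the unused residues well distributed, and it will remain to show that few weights become large.

Let $E_i$ be the set of hyperedges with largest vertex $i$. An ordered pair $(e,e')$ of distinct members of the same $E_i$ is a {\em sibling pair}. Its {\em difference} $s(e)-s(e')$ is determined when the last vertex of $e\triangle e'$ is labeled. There are at most $m\Delta$ sibling pairs, and at most $2\Delta^2$ differences are determined at each step. A residue is {\em popular} if it is $0$ or is already the difference of at least $\sqrt m$ sibling pairs.

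\medskip\noindent
{\bf Rule 1.} No newly determined difference may equal a currently popular residue.

\medskip\noindent
There are at most $2\Delta\sqrt m$ popular residues, so this rule excludes at most $4W^3\sqrt m$ labels at each step. It ensures that
\begin{equation}\label{e:diff}
\mbox{each residue is the difference of at most $2\sqrt m$ sibling pairs.}
\end{equation}
It also ensures that $\Sigma_i=\{s(e\setminus\{i\}):e\in E_i\}\subseteq\Z_N$ has $|E_i|$ elements. Giving the label $x$ to vertex $i$ creates the sums $x+\Sigma_i$.

Let $w_i(y)$ be the weight of $y\in\Z_N$ after step $i$, with $w_0(y)=1$. For $A\subseteq\Z_N$ write $w_i(A)=\prod_{y\in A}w_i(y)$. A residue is {\em frozen} if its weight is at least $K$.

\medskip\noindent
{\bf Rule 2.} The set $x+\Sigma_i$ may not contain a frozen residue.

\medskip\noindent
At step $i$, let $Z_i$ be the sum of $w_{i-1}(x+\Sigma_i)$ over all $x$ allowed by both rules. If $Z_i<(1-\frac1{4K})N$, the process {\em fails}, and the weights never change again. Otherwise an allowed $x$ is chosen with probability $w_{i-1}(x+\Sigma_i)/Z_i$. Let $\pi_i(y)$ be the probability, given the earlier steps, that $y\in x+\Sigma_i$. Set
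$$
w_i(y)=\begin{cases}0&\mbox{if }y\in x+\Sigma_i,\\ w_{i-1}(y)/(1-\pi_i(y))&\mbox{otherwise.}\end{cases}
$$
A residue of weight zero is never used again, so the sums are distinct if the process does not fail. Each label has probability at most $2K^\Delta/N=2W/N$, and hence $\pi_i(y)\le2W^2/N$. A frozen weight does not change. So all weights are at most $K/(1-2W^2/N)$, and any product of at most $2\Delta$ weights is at most $2W^2$.

\begin{claim}\label{cl:corr}
With probability $1-o(1)$, for all $i\le j$ and all disjoint $A,B\subseteq\Z_N$ of size at most $\Delta$,
\begin{equation}\label{e:corr}
\left|\frac1N\sum_{y\in\Z_N}w_i(y+A)\,w_j(y+B)-1\right|\le\theta.
\end{equation}
\end{claim}

\begin{proof}
Fix $i,A,B$ and let $X_h=\frac1N\sum_yw_{\min\{h,i\}}(y+A)\,w_h(y+B)$, so that $X_0=1$. Only the at most $m$ steps with $E_h\ne\emptyset$ change any weight. At such a step let $T=A\cup B$ if $h\le i$, and $T=B$ otherwise. The term indexed by $y$ becomes zero if $y+T$ meets $x+\Sigma_h$, which happens for at most $2\Delta^2$ values of $y$. Otherwise it is divided by $\prod_{a\in T}(1-\pi_h(y+a))=1-O(W^3/N)$. Thus $|X_h-X_{h-1}|=O(W^5/N)$.

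Let $r_h(d)$ be the number of sibling pairs in $E_h$ with difference $d$. Two given residues at distance $d\ne0$ both lie in $x+\Sigma_h$ with conditional probability at most $2Wr_h(d)/N$. By the Bonferroni inequalities, the probability that $y+T$ misses $x+\Sigma_h$ differs from $\prod_{a\in T}(1-\pi_h(y+a))$ by
$$
O\Bigg(\frac WN\sum_{a\ne a'\in T}r_h(a-a')+\frac{W^6}{N^2}\Bigg).
$$
By \eqref{e:diff}, the conditional means of the increments of $X_h$ therefore have total absolute value $O(W^5/\sqrt m+W^8/m)\le\theta/2$. Azuma's inequality now gives
$$
\Pr[|X_j-1|>\theta]\le2\exp(-\Omega(\theta^2m/W^{10}))=2\exp(-\Omega(m^{0.4})).
$$
There are at most $(m+1)^2(N+1)^{2\Delta}=\exp(O(W\log m))$ relevant choices of $i,j,A,B$.
\end{proof}

\begin{claim}\label{cl:nofail}
If all the inequalities \eqref{e:corr} hold, then the process does not fail.
\end{claim}

\begin{proof}
Suppose that steps $1,\ldots,j$ have been carried out. For $\sigma\in\Sigma_i$ put $A_{i,\sigma}=(\Sigma_i-\sigma)\setminus\{0\}$, and define
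$$
\Lambda(y)=\sum_{i\le j}\ \sum_{\sigma\in\Sigma_i}w_{i-1}(y+A_{i,\sigma}).
$$
This sum has $m'\le m$ terms. By \eqref{e:diff}, at most $2\Delta m^{3/2}$ ordered pairs of the sets $A_{i,\sigma}$ intersect. Apply \eqref{e:corr} to the single terms and to the disjoint pairs, and use the bound $2W^2$ for the other pairs. This gives
\begin{equation}\label{e:var}
\frac1N\sum_y(\Lambda(y)-m')^2\le3\theta m^2+4W^3m^{3/2}\le4\theta m^2.
\end{equation}

If $y$ is frozen, then its weight has always been positive, and
$$
1-\frac1K\le\sum_{i\le j}\left(\frac1{w_{i-1}(y)}-\frac1{w_i(y)}\right)=\sum_{i\le j}\frac{\pi_i(y)}{w_{i-1}(y)}\le\frac{\Lambda(y)}{(1-\frac1{4K})N}\;.
$$
By the choice of $N$, this implies $\Lambda(y)\ge(1-\frac1{4K})(1+\frac1K)m\ge(1+\frac1{2K})m$. By \eqref{e:var}, at most $16K^2\theta N$ residues are frozen. As $K,\Delta\le W$, the two rules exclude at most $20W^3\theta N$ labels at step $j+1$. Using \eqref{e:corr} with $A=\emptyset$ and $B=\Sigma_{j+1}$, we obtain
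$$
Z_{j+1}\ge(1-\theta-40W^5\theta)N\ge\left(1-\frac1{4K}\right)N.\qedhere
$$
\end{proof}

The two claims prove the upper bound in this range. \qed

\subsection{Proof of the upper bound of Theorem \ref{t:degree} for $m^\epsilon\le\Delta\le m^{1-\epsilon}$}

We first use Lemma \ref{l:count} to distinguish, modulo $N$, the pairs of hyperedges with a small symmetric difference. We then add $N$ to some labels to distinguish the remaining pairs.

Put $D=m\Delta$. Let $t$ be the least odd integer above $m^{\epsilon/10}$, and let
\begin{equation}\label{e:param}
Q=\frac{30D}{t\log t},\qquad q\in[Q,2Q]\mbox{ a prime},\qquad N=qt.
\end{equation}
Then $D\le\frac1{30}N\log t$, $N=\Theta(D/\log m)$ and $1\le D/Q\le t\log t$.

Choose a set $V'$ of at most $m^4$ vertices that meets every hyperedge and on which distinct vectors $\one_e-\one_a$, $e,a\in E$, have distinct restrictions. The vertices outside $V'$ receive the label $N$. In Steps 1 and 2 we replace the hyperedges by their traces on $V'$, which are distinct and nonempty. Each nonzero vector $\one_e-\one_a$, taken once up to sign, defines a form with constant term zero. Each vertex is in at most $D$ forms. Call a form {\em short} if it contains at most $R=t^5$ vertices, and {\em long} otherwise.

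\medskip\noindent
{\bf Step 1:} We verify the hypotheses of Lemma \ref{l:count} for the short forms. Fix $v$. If a short form is $\one_e-\one_a$ with $v\in e$ and $e\cap a=\emptyset$, let its partner be any vertex of $a$. A vertex is then the partner of at most $\Delta^2$ forms at $v$. For any other short form at $v$, the hyperedge $a$ meets $e$ and misses at most $R$ of its vertices. So $a$ meets any fixed set of $\min\{|e|,R+1\}$ vertices of $e$. Hence at most $(R+1)\Delta^2\le q$ forms at $v$ have no partner.

By \eqref{e:cycles}, the nondegenerate cycles contribute $O(R(D/Q)^3\Delta/m)$ to $B_q(v)$. No pair is degenerate. A degenerate triple has $c''=\pm(c-c')$, so it is determined by $c=\one_e-\one_a$ and $c'=\one_{e'}-\one_{a'}$. All four hyperedges have size at most $R$. There are at most $\Delta m^2$ choices with $e=e'$.

Now fix $e\ne e'$ and a vertex $w\in e\triangle e'$. At most $(R+2)m\Delta$ pairs $(a,a')$ have $w\in a\cup a'$ or $a\cap a'\ne\emptyset$. For any other pair, $c-c'$ is one of the at most $D$ forms at $w$, with known sign. It determines $\one_{a'}-\one_a$, and thus $(a,a')$. So the number of degenerate triples is at most
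$$
\Delta m^2+(R+3)\Delta^2D=D^2\left(\frac1\Delta+(R+3)\frac\Delta m\right).
$$
Each contributes $q^{-2}$. Altogether $B_q(v)=O(R(t\log t)^3m^{-\epsilon})=o(1)$, and Lemma \ref{l:count} applies.

\medskip\noindent
{\bf Step 2:} We find $x\in\Omega$ such that each vertex is in fewer than $L=t^2$ forms that vanish modulo $q$. Let $x\in\Omega$ be uniform and put $j=\lceil100/\epsilon\rceil$. A subspace of $\Z_q^{V'}$ of dimension at most $j$ projects injectively onto some set of at most $j$ coordinates. It therefore contains at most $3^j$ vectors with entries in $\{0,\pm1\}$. So if $L$ forms at $v$ vanish modulo $q$, then at least $(L/2)^j$ linearly independent ordered $j$-tuples of them do. By Lemma \ref{l:count} and Markov's inequality, this has probability at most
$$
\left(\frac{2Dt^{0.1}}{qL}\right)^j\le t^{-j/2}\le m^{-5}.
$$
Since $|V'|\le m^4$, a suitable $x$ exists.

\medskip\noindent
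{\bf Step 3:} Regard each $x_v$ as an element of $[N]$. For $v\in V'$ put $f(v)=x_v+N(1+z_v)/2$, where $z_v\in\{\pm1\}$. Two hyperedges can have equal sums only if their form is long and vanishes modulo $q$ at $x$. By the choice of $V'$, each such form corresponds to a single affine equation in $z$ that must be avoided. There are at most $m^2$ equations, and each has more than $R>2L^2\log(m^2)$ nonzero coefficients, all equal to $\pm1$. Each variable occurs in fewer than $L$ of them. Lemma \ref{l:plank} provides $z$ avoiding all of them. Hence $s(H)\le2N=O(m\Delta/\log m)$. \qed

\section{Proofs of Theorems \ref{t:uniform}, \ref{t:graphs} and the corollaries}

\subsection{Proof of Theorem \ref{t:uniform}}

Put $k=(m^2/\log m)^{1/(r+1)}$. For the lower bound let $n'=\min\{n,\lfloor k\rfloor\}$, which we may assume to be large. Apply Lemma \ref{l:random} with $n'$ vertices, with $\lfloor\sqrt{(n')^{r+1}\log n'}\rfloor\le m$ hyperedges, and with $N$ a small constant multiple of $(n')^r$. Then add vertices and hyperedges arbitrarily.

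Lemma \ref{l:sidon} gives the upper bound $O(n^r)$. It remains to prove that $s(H)=O(k^r)$ when $H$ has rank at most $r$ and $m$ is large. Put $\Delta=m/k$, $D=m\Delta=k^r\log m$ and $\epsilon=1/(r+1)$, so that $m^\epsilon\le\Delta\le m^{1-\epsilon}$. Define $t,Q,q,N$ as in \eqref{e:param}, but choose the prime $q\in[Q,2Q]$ uniformly at random. Note that $N=\Theta(k^r)$.

Call a vertex {\em heavy} if its degree exceeds $\Delta$, and {\em light} otherwise. There are at most $rk$ heavy vertices. As in \cite{BP}, we label them by a Sidon set, namely by the labeling $\alpha$ of Lemma \ref{l:sidon}, chosen independently of $q$. A nonzero integer of size $O(k^r)<Q^2$ has at most one prime factor in $[Q,2Q]$. So for every nonzero integer vector $\rho$ on the heavy vertices with $\|\rho\|_1\le10r$,
\begin{equation}\label{e:divide}
\Pr[\,q\mid\rho\cdot\alpha\,]=O\left(\frac{\log m}{Q}\right).
\end{equation}

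Consider the vectors $c=\one_e-\one_a$, taken once up to sign, whose light coordinates sum to zero but are not all zero. Substituting $\alpha$ for the heavy variables turns each of them into a form on the light vertices. Each light vertex is in at most $D$ forms. For light $v\in e\setminus a$, let the partner of $c$ be a light vertex of $a\setminus e$. Every form at $v$ has a partner, and each vertex is the partner of at most $\Delta^2$ of them.

To a degenerate cycle attach the vector $\rho=c-c'$ if it is a pair, and $\rho=\lambda(c-c')-c''$ if it is a triple. This vector is supported on the heavy vertices, and the cycle contributes to $B_q(v)$ only if $q\mid\rho\cdot\alpha$. Only triples can have $\rho=0$, and by Lemma \ref{l:triangles} there are $O(\sqrt{D\cdot D\cdot m^2})=O(D^2/\Delta)$ such triples at $v$. By \eqref{e:divide}, every other cycle with $j$ forms has expected contribution $O(Q^{-j}\log m)$. Using \eqref{e:cycles}, we obtain
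$$
\mathbb E[B_q(v)]=O\left(\frac{(D/Q)^2}{\Delta}+(D/Q)^3\,\frac{\Delta\log m}{m}\right)\le m^{-\epsilon/2}.
$$

Call a light vertex {\em exceptional} if $B_q(v)>1$, and {\em ordinary} otherwise. By Markov's inequality and averaging, we can fix $\alpha$ and $q$ so that at most $rm^{1-\epsilon/2}$ hyperedges contain an exceptional vertex. Discard the forms that contain an exceptional vertex. Lemma \ref{l:count} gives values $x_v\in[N]$ on the ordinary vertices at which no remaining form vanishes modulo $N$.

Let $M=\Theta(k^r)$ be the maximum of $N$ and the labels $\alpha(w)$. Define
\begin{equation}\label{e:label}
f(v)=\begin{cases}\alpha(v)&\mbox{if $v$ is heavy},\\(2r+1)M+x_v&\mbox{if $v$ is ordinary},\\(2r+1)^2M+y_v&\mbox{if $v$ is exceptional},\end{cases}
\end{equation}
where the $y_v\in[M]$ are still to be chosen. Let $c=\one_e-\one_a\ne0$. Since $\|c\|_1\le2r$, we can have $c\cdot f=0$ only if the exceptional coordinates of $c$ sum to zero and its ordinary coordinates do too. Assume this is the case.

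If all light coordinates of $c$ are zero, then $c\cdot f\ne0$ by Lemma \ref{l:sidon}. If the exceptional coordinates are zero but some ordinary one is not, then $c\cdot f\not\equiv0\pmod N$. Otherwise both $e$ and $a$ contain exceptional vertices. An exceptional vertex lies in the symmetric difference of at most $\Delta\cdot rm^{1-\epsilon/2}<M$ such pairs, so the $y_v$ can be chosen greedily to distinguish them. \qed

\subsection{Proof of Theorem \ref{t:graphs}}

Injectivity gives the lower bound $n$. The other lower bound follows from Theorem \ref{t:uniform} for sums. It also holds for differences, since the proof of Lemma \ref{l:random} uses only that a labeling divides the pairs into at most $2N$ classes. Lemma \ref{l:sidon} gives the upper bound $O(n^2)$. Isolated vertices can be given unused labels at the end. So it suffices to prove the bound $O(m^{4/3}/(\log m)^{2/3})$ for graphs without isolated vertices. For sums, add the at most $2m$ singletons as hyperedges and apply Theorem \ref{t:uniform}.

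For differences we use the setting of the previous proof with $r=2$. Thus $\Delta=m^{1/3+o(1)}$ and $t=m^{1/30+o(1)}$, and we now take $D=6m\Delta$. An {\em arc} is a vector $\one_u-\one_w$ where $uw$ is an edge, so each edge gives two arcs. We need $c\cdot f\ne0$ whenever $c$ is a difference of two distinct arcs, or $c=\one_u-\one_w$ with $u\ne w$. Fix one representation of each such vector, up to sign. As before, the forms are the vectors whose light coordinates sum to zero but are not all zero. Each light vertex is in at most $D$ forms, and the coefficients $\pm1,\pm2$ are coprime to the odd number $N$.

Call a difference of two arcs {\em standard} if both arcs have a light vertex and they share no light vertex. Its partner at $v$ is a light vertex of the arc not containing $v$. Call it {\em special} if one arc has two light vertices and the other has none. Its partner at $v$ is its other light vertex. Only $O(m)\le q$ forms at $v$ are of neither kind. A vertex is the partner of $O(\Delta^2)$ standard and $O(m)$ special forms at $v$. Define $\rho$ as before, noting that $\|\rho\|_1\le20$. We divide the cycles at $v$ into three types.
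\begin{enumerate}
\item[(a)] Nondegenerate cycles, and those with $\rho=0$. By \eqref{e:cycles} and Lemma \ref{l:triangles}, they contribute $O((D/Q)^3/\Delta)=o(1)$ for every $\alpha$ and $q$.
\item[(b)] Degenerate cycles with $\rho\ne0$ all of whose $j$ forms are special. Their light arcs can be chosen in $O(\Delta^{j-1})$ ways, and $\rho$ is a sum of $j$ arcs between heavy vertices. Let $Y_j$ count the $j$-tuples of such arcs whose sum $\rho$ is nonzero and satisfies $q\mid\rho\cdot\alpha$. These cycles contribute $O(\sum_{j=2,3}(\Delta/Q)^{j-1}Y_j)$. This bound does not depend on $v$, and by \eqref{e:divide} its expectation is $O((D/Q)^3\log m/\Delta)=o(1)$.
\item[(c)] All other degenerate cycles. There are $O(D^{j-1}\Delta^2)$ of these with $j$ forms. Indeed, if $c$ or $c'$ is standard, choose that form last, noting that its partner lies in another form of the cycle. Otherwise $c''$ is not special and contains only the two partners, which leaves $O(\Delta^2)$ choices for it. By \eqref{e:divide}, the expected contribution is $O((D/Q)^3\Delta\log m/m)=o(m^{-1/2})$.
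\end{enumerate}

With probability $1-o(1)$, types (a) and (b) contribute at most $1/2$ at every vertex. By Markov's inequality for type (c), we can therefore fix $\alpha$ and $q$ so that at most $\sqrt m$ edges meet exceptional vertices. Apply Lemma \ref{l:count} and define $f$ by \eqref{e:label}. As before, it remains to handle the vectors whose exceptional coordinates sum to zero but are not all zero.

The exceptional vertices span at most $\sqrt m$ edges, so they can be ordered with each having $O(m^{1/4})$ earlier exceptional neighbors. Choose the $y_v$ in this order. A remaining vector forbids at most one value for its last exceptional vertex $v$. Up to sign, such a vector is $\one_v-\one_w$, or is a difference of two arcs that both meet exceptional vertices, or involves an arc joining $v$ to an earlier exceptional vertex. So $O(m^{5/4})<M$ values are forbidden, and a choice is always available. \qed

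\subsection{Proofs of Corollaries \ref{c:irr} and \ref{c:closed}}

Consider an $n$-vertex hypergraph of rank at most $r$ with finite irregularity strength. An isolated vertex has sum zero and can be ignored. The dual then has at most $n$ distinct nonempty hyperedges and maximum degree at most $r$. Padding it with singletons on new vertices shows that $irr(n,r)\le s_{\deg}(n,r)$. The hypergraphs of Section 3.1 contain all singletons, so their duals have distinct nonempty hyperedges. Thus both bounds of Theorem \ref{t:degree} hold for $irr(n,r)$, which proves Corollary \ref{c:irr}.

The closed neighborhoods of $G$ form a hypergraph with at most $n$ hyperedges and maximum degree at most $\Delta+1$. For $\Delta\ge1$, Corollary \ref{c:closed} follows from Theorem \ref{t:degree} with $\epsilon/2$ in place of $\epsilon$. For $\Delta=0$ we have $s^*(G)=n$. \qed

\section{Concluding remarks and open problems}

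The constants in Theorems \ref{t:degree} and \ref{t:uniform} depend on $\epsilon$ and $r$. Our results therefore do not give the order of $s_{\deg}(m,\Delta)$ for $\Delta=m^{1-o(1)}$, or that of the unrestricted function $s(n,m)$. In that range most hyperedges may lie on very few vertices, and then partners cannot be resampled independently.

For fixed $\Delta$, Section 3.2 gives $s_{\deg}(m,\Delta)\le m+O(m^{1-1/(100\Delta)})$, even with the sums distinct in a cyclic group of this order. Is $s_{\deg}(m,\Delta)=m$ for all sufficiently large $m$?

Among graphs of maximum degree at most $\Delta=o(\log n)$, the edgeless graph shows that Corollary \ref{c:closed} is asymptotically sharp. We have no matching lower bound for $s^*$ when $\Delta/\log n\to\infty$.

Finally, Lemma \ref{l:count} is proved by counting. It would be interesting to find the labelings of Theorems \ref{t:uniform} and \ref{t:graphs} in polynomial time.

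\end{document}
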